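# The approximability of Bayesian sequential design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guha and Munagala gave the first constant-factor approximation for Bayesian budgeted learning and conjectured that the problem is APX-hard. We prove the conjecture, even for unit costs. We then give efficient approximation schemes, measured against the fully adaptive optimum, for the main cases of interest. For Bernoulli arms with arbitrary priors we obtain a $(1-\varepsilon)$-approximation that respects the budget exactly; the previous ratio was $0.43$. When experiments are priced rather than budgeted, we obtain additive error $\varepsilon$ for arbitrary arms with rewards in $[0,1]$. The algorithms rest on two facts. In these cases, a bounded number of visits to each arm suffices. For arbitrary arms, optimizing over such policies reduces to a decision process of constant size.

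## 1. Introduction

### The model

We use the model of Guha and Munagala [GM08]. There are $n$ independent arms, each an explicitly given finite acyclic Markov chain started at its root. Playing arm $i$ in state $u$ makes one transition and costs $c_u\ge0$. It also incurs a setup cost $h_i\ge0$ unless the previous play was on the same arm. States carry rewards $r_u\ge0$, which form a martingale along each chain. A policy plays adaptively, then selects one arm and receives the reward of its current state.

* In the **budgeted** problem, the total cost must always be at most $C>0$. The optimal expected reward is $\mathrm{OPT}(C)$.
* In the **Lagrangean** problem, the objective is expected reward minus expected cost.

An arm is *exchangeable* if its plays are independent samples from a hidden distribution on $[0,1]$ with a known prior. Its states are the posteriors, and $r_u$ is the posterior mean. For such arms we assume unit costs, no setup costs, an integer budget $T$, and state spaces given to depth $T$. *Bernoulli* arms, the running example of [GM08], have $O(T^2)$ states.

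### Previous results

For the budgeted problem, the ratio $1/4$ of [GM08] was improved to $1/3$ in [GM13]. For unit costs, Guha [G26] recently obtained $(1-e^{-2})/2\approx0.43$. For exchangeable arms he obtains $1-1/e-o(1)$ when $T\cdot\mathrm{LP}\gg\log(n/\mathrm{LP})$, where LP is the value of the standard relaxation. Both ratios match integrality gaps of that relaxation. Exact optimization is NP-hard [MLG04]. To our knowledge, the APX-hardness conjecture of [GM08] has remained open.

For the Lagrangean problem, the known ratios are $1/2$ [GM08] and, without setup costs, $1-1/e$ [CCD25].

Approximation schemes were known when a single play reveals an arm completely. See [FLX18, SS21] for budgets and [FLL23, BC23, BHL26] for prices.

### New results

**Theorem 1.** It is NP-hard to estimate $\mathrm{OPT}(C)$ within $10^{-11}$, for rewards in $[0,1]$ and no setup costs. This holds for trees of depth three, and also for trees with unit costs. Hence, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time policy achieves ratio $1-10^{-12}$.

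Call a randomized policy *efficient* if it can be computed and run in time $f(\varepsilon)\cdot\mathrm{poly}(\text{input size})$.

**Theorem 2.** For every $\varepsilon>0$ there are $\delta,B>0$ such that, in each of the following cases, an efficient policy respects the budget and earns at least $(1-\varepsilon)\mathrm{OPT}$:

* (a) arbitrary arms without setup costs, if playing any one arm to its end always costs at most $\delta C$;
* (b) exchangeable arms with $T\cdot\mathrm{OPT}\ge B$;
* (c) Bernoulli arms with arbitrary priors, with no further condition.

Case (b) contains the regime of [G26].

**Theorem 3.** For the Lagrangean problem with rewards in $[0,1]$, arbitrary arms and arbitrary setup costs, an efficient policy comes within $\varepsilon$ of the optimum.

A *visit* is a maximal run of consecutive plays of one arm. Let $\mathrm{OPT}_D(C)$ be the optimum over policies that visit each arm at most $D$ times.

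**Theorem 4.** For every budgeted instance, a policy with running time $f(D,\varepsilon)\cdot\mathrm{poly}(\text{input size})$ always spends at most $(1+\varepsilon)C$ and earns at least $(1-\varepsilon)\mathrm{OPT}_D(C)$.

For arms of depth $D$ we have $\mathrm{OPT}_D=\mathrm{OPT}$. Thus the depth-three instances of Theorem 1 become easy with any fixed relative slack in the budget.

### Conventions

We often simulate one policy inside another. To *fake* a play is to sample its outcome without making it. To *prefetch* a play is to make it early and reveal its outcome to the simulated policy only on request. Neither operation changes the law of the simulated run.

In a Markov decision process, knowing the past beyond the current state does not increase the value. The notation $O(\cdot)$ hides absolute constants. Parameters are local to each section.

## 2. Hardness: proof of Theorem 1

Let a graph have $m$ edges, no isolated vertices, and maximum cut $\mu m$. MAX-CUT is NP-hard to approximate within any factor better than $16/17$ [H01]. Since $\mu\ge1/2$, it is NP-hard to estimate $\mu$ within $0.01$.

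Put $\lambda=10^{-6}$. By taking disjoint copies of the graph, assume that the maximum degree satisfies $\Delta\le\lambda m$.

In our construction, the exact budget rewards two arms for carrying equal labels. Probing a set of vertices tells the policy where equal labels are likely. The net value of this information is proportional to the size of the cut.

### The instance

Number the pairs $(v,b)$, where $v$ is a vertex and $b$ a bit, by the *labels* $1,\dots,H-1$. Put
$$U=11m,\qquad C=9HU+5m,\qquad p=\lambda/(4m).$$
There is a safe arm of constant reward $1/2$, and there are two other kinds of arm.

**Vertex arms.** Each vertex $v$ has an arm with three plays.

1. The *probe* costs $\deg v$ and reveals a uniform bit $b_v$. Let $y$ be the label of $(v,b_v)$.
2. The *opening* costs $5HU$ and reveals "long" or "short", uniformly.
3. The *flip* costs $(3H-y)U$ if long and $(H+y)U$ if short. It reveals a uniform reward in $\{0,1\}$.

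**Ticket arms.** Each edge $uv$ has four arms, indexed by pairs of bits $(\rho_u,\rho_v)$.

1. The *draw* costs $2$. With probability $1-p$ the arm ends with reward $0$. Otherwise it is *live* and shows a label $x$, which is that of $(u,\rho_u)$ or $(v,\rho_v)$ with equal probability.
2. The first *flip* costs $(H+x)U$. With probability $1/4$ it ends the arm with reward $1$.
3. Otherwise a second flip costs $2(H-x)U$. It gives reward $1$ with probability $1/3$ and $0$ otherwise.

The martingale property determines the remaining rewards, and all of them are at most $1/2$. So a policy earns $1$ if some flip succeeds and $1/2$ otherwise.

Fix a deterministic policy and sample in advance everything except the flips. Follow the run in which all flips fail, and let $F$ be the probability of those failures. A vertex flip contributes a factor $1/2$ to $F$, and a ticket flipped $k$ times contributes $1-k/4$. The policy's value is
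$$3/4+\tfrac12\,\mathbb E G,\qquad\text{where } G=\tfrac12-F.$$

At most one vertex arm can be opened. If no ticket is live, then $G\le0$. Two or more tickets are live with probability at most $\lambda^2/2$. If exactly one is live, then $G=k/8$ when a vertex arm is flipped, and $G\le0$ otherwise.

Let $s\le10m<U$ be the total cost of probes and draws. If a vertex arm with label $y$ is flipped, the budget allows the following numbers of flips of a ticket with label $x$:

| | $x<y$ | $x>y$ | $x=y,\ s>5m$ | $x=y,\ s\le5m$ |
|---|---|---|---|---|
| long | 1 | 0 | 0 | 1 |
| short | 1 | 2 | 1 | 2 |

### The value of probing

Call a live ticket *correct* if its label has the form $(v,b_v)$. Given all the bits, ticket $a$ is live and correct with probability $p\varphi_a$, where
$$\varphi_a=\tfrac12\big(\mathbf 1[\rho_u=b_u]+\mathbf 1[\rho_v=b_v]\big).$$

Let $\bar\varphi_a$ be the conditional mean of $\varphi_a$ after a set $P$ of vertices has been probed. On each edge, the four values of $\bar\varphi_a$ are:

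* $\frac12,\frac12,\frac12,\frac12$ if neither endpoint is in $P$;
* $\frac34,\frac34,\frac14,\frac14$ if one endpoint is in $P$;
* $1,\frac12,\frac12,0$ if both endpoints are in $P$.

Let $e_j$ count the edges with $j$ endpoints in $P$. Probing $P$ costs $e_1+2e_2$, and $\sum_a(\bar\varphi_a-\frac12)^+=(e_1+e_2)/2$. So any set $A$ of draws with $2|A|+e_1+2e_2\le5m$ satisfies
$$\sum_{a\in A}\bar\varphi_a\le\frac{|A|}2+\frac{e_1+e_2}2\le\frac{5m+e_1}4\le\frac{(5+\mu)m}4. \tag{1}$$

### Upper bound

Suppose exactly one ticket is live and a vertex arm is opened. The long/short outcome is independent of the tickets and of the earlier history. By the table, $G$ has conditional mean at most $1/8$, except in the following two events, where its mean is at most $3/16$.

* *We have $x=y$, and the ticket was not drawn before the opening.* At most $2\Delta$ tickets can show label $y$, each with probability $p/2$. So this event has probability at most $\Delta p\le\lambda^2/4$.
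* *We have $x=y$, the ticket was drawn before the opening, and $s\le5m$ at the opening.* Then a correct ticket was drawn while $s\le5m$. Apply (1) at the stopping time just before $s$ would exceed $5m$, or at the end of the run. This event has probability at most $p(5+\mu)m/4=\lambda(5+\mu)/16$.

Therefore $\mathbb EG\le\lambda(37+\mu)/256+\lambda^2$.

### Lower bound

Probe one side $P$ of a maximum cut, and put
$$t=(5m-e_1-2e_2)/2=\tfrac52e_0+2e_1+\tfrac32e_2.$$
This lies between the number of tickets with $\bar\varphi_a>\frac12$ and the number with $\bar\varphi_a\ge\frac12$. So the best $t$ tickets, counted fractionally, attain equality in (1).

Draw the best $\lfloor t-\Delta/2\rfloor$ tickets. This loses at most $\Delta$ in (1) and leaves room for one more probe. If a live ticket appears, use the vertex arm named by its label. Otherwise draw all remaining tickets, and use any vertex arm other than the one named by the first live ticket, if there is one. In both cases, play the vertex arm to its end and then flip the ticket as often as the budget allows.

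This policy always has $G\ge0$. Each ticket is the only live one with probability at least $p(1-\lambda)$. By the table,
$$\mathbb EG\ge\frac{1-\lambda}8\Big[\lambda+\frac p2\Big(\frac{(5+\mu)m}4-\Delta\Big)\Big]\ge\frac{\lambda(37+\mu)}{256}-\lambda^2 .$$

The two bounds give
$$\Big|\mathrm{OPT}-\tfrac34-\tfrac{\lambda(37+\mu)}{512}\Big|\le\lambda^2.$$
An estimate of OPT within $10^{-11}$ therefore determines $\mu$ within $0.006$.

All costs are polynomially bounded positive integers. Replacing a play of cost $c$ by $c-1$ uninformative plays followed by the informative one gives a unit-cost instance with the same optimum. Finally, simulating a near-optimal polynomial-time policy would estimate OPT. ∎

**Remark.** Make the flips deterministic, paying $1/2$ for a vertex flip and $1/4$ for a ticket flip. The same calculation gives optimal *total* reward $\frac12+\lambda(37+\mu)/128\pm O(\lambda^2)$. Taking $\lambda$ small enough, the finite-horizon Markovian bandit problem of [GKMR11, M18] is also APX-hard.

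## 3. A compression theorem

A **pool game** consists of a machine and a pool of items.

The machine has $N$ linearly ordered states, each with a payoff in $[0,1]$. Each state $q$ has a finite set of *moves*, which are distributions on higher states.

Each item has a type, and each type $u$ has a level in $\{1,\dots,D\}$. For each pair $(q,u)$ there is a menu of *actions*, given as a linear image of an explicit polytope. An action is a distribution on pairs $(q',u')$, where $q'\ge q$ and $u'$ is either a type of lower level or nothing. It sends the machine to $q'$ and replaces the item by $u'$.

The game starts with $n$ items and a random machine state. The controller repeatedly makes a move or applies an action. When it stops, it collects the payoff of the machine state.

The case $D=1$ is close to the stochastic dynamic programs of [FLX18]. For $D>1$, partly used items accumulate, and the controller can react to all their states.

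**Theorem 5.** A policy within $\varepsilon$ of the optimal value of a pool game can be computed and run in time $f(N,D,\varepsilon)\cdot\mathrm{poly}(\text{input size})$.

**Proof.** We absorb the level-1 items into the machine. This turns the game $\mathcal G$ into a game $\mathcal G'$ with $D-1$ levels, whose number of machine states depends only on $N$ and the permitted error. We use parameters $\delta,K,\beta,\gamma$, chosen in this order, with $1/\beta$ an integer.

**Vectors.** A *direction* is a pair $j=(q,\nu)$, where $\nu$ ranges over a finite $\delta$-net, in total variation, of the distributions on states above $q$. Let $J$ be the number of directions.

An action on a level-1 item *succeeds* if it changes the machine state. Every run has fewer than $N$ successes. Let $M_j(u)$ be the largest success probability of an action for $(q,u)$ whose law, given success, is within $\delta$ of $\nu$. Set it to $0$ if there is no such action. Computing it is a linear program. Let $m_j(u)$ be $(1-\delta)M_j(u)$ rounded down to a multiple of $\delta/n$.

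In the game $\mathcal H_0$, each level-1 item becomes the vector $m=(m_j)$ on arrival. Initial level-1 items arrive at the start, and there are at most $n$ arrivals in all. In state $q$, a vector can be *fired* in a direction $j=(q,\nu)$. This consumes it, and with probability $m_j$ the machine moves according to $\nu$.

The game $\mathcal H$ has one more rule. Once the sum of $m_j$ over all arrivals reaches $K/2$, the move $\nu$ is available at $q$ as a *free move*.

**The game $\mathcal G'$.** The machine now also stores a list of *tokens*, with a record of which have been fired. A token has a size $\sigma$, a shape $w\in[0,1]^J$ and an owner direction. Firing it in direction $k$ succeeds with probability $\sigma w_k$. A direction is *saturated* once the tokens it has ever owned have total size at least $K$. Saturated directions are available as free moves.

When a vector $m$ arrives, let $U$ be the set of unsaturated directions, and let $\mu=\max_{k\in U}m_k$, with $\mu=0$ if $U$ is empty. If $\mu=0$, store nothing. Otherwise the owner is a maximizing direction. For $k\in U$, let $w_k$ be $m_k/\mu$ rounded down to a multiple of $\beta$, and set the other coordinates to zero.

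* If $\mu\ge\beta\gamma$, store a *large* token, whose size is $\mu$ rounded down to a multiple of $\beta^2\gamma$.
* Otherwise, with probability $\mu/\gamma$, store a *lottery* token of size $\gamma$.

The vector is then forgotten.

The total stored size is at most $Z=J(K+1)$. So the new machine is acyclic, and its size is bounded in terms of $N$ and the parameters. Each arrival adds at least $\mu/2$ to the stored size in expectation, whence
$$\mathbb E\sum_{\text{arrivals}}\mu\le2Z. \tag{2}$$

We give four simulations. The *error* of a simulation is the probability that the coupled runs diverge.

**(i) $\mathcal H_0$ simulates $\mathcal G$.** For an action with success probability $s>0$, choose a direction $j$ within $\delta$ of its conditional law. Fire in that direction with probability $s/M_j$, and otherwise discard the vector. The outcome laws differ by at most $2\delta s+\delta/n$. The expected sum of the probabilities $s$ is less than $N$, so the error is $O(\delta N)$.

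**(ii) $\mathcal G'$ simulates $\mathcal H_0$.** Give each vector an independent uniform variable $\xi\in[0,1]$, and couple the games as follows.

* In $\mathcal H_0$, firing in direction $k$ succeeds if $\xi\le m_k$.
* A large token succeeds if $\xi\le\sigma w_k$.
* A lottery token is stored if $\xi\le\mu/\gamma$, and succeeds if $\xi\le\mu w_k$.

These rules give the correct laws in both games.

Suppose the simulated policy fires a vector in direction $k$. If $k$ was unsaturated when the vector arrived, fire its token, or report failure if it has none. Otherwise, sample $\xi$ conditionally on whether a token was stored, and make the free move if $\xi\le m_k$.

For each vector, the runs can diverge only if $\xi$ lies in one of $J$ intervals of length at most $2\beta\mu$. By (2), the error is at most $4\beta JZ$.

**(iii) $\mathcal H$ simulates $\mathcal G'$.** Run the lotteries with private coins and maintain the token list. Put each vector with $0<\mu<\beta\gamma$ into a queue indexed by its shape, whatever its lottery outcome.

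To fire a token in a saturated direction, flip a coin and use a free move. Free moves of $\mathcal G'$ are legal in $\mathcal H$ unless some direction's stored size exceeds the total $\mu$ of its arrivals by $K/2$. This excess is bounded by a martingale of total variance at most $2\gamma Z$. The maximal inequality bounds the probability of an illegal move by $O(J\gamma Z)$.

Now let $k$ be unsaturated, so that it was unsaturated at all earlier arrivals. To fire a large token in direction $k$, fire its vector. These firings contribute error at most $4\beta Z$.

To fire a lottery token of shape $w$, remove vectors from queue $w$ as long as their total $\mu$ stays at most $\gamma$. Fire them until one succeeds. If their total is $\gamma-s$, the success probability is within $s+\beta\gamma+\gamma^2$ of $\gamma w_k$.

We have $s\le\beta\gamma$ unless the queue is emptied. The sum of $s$ over the occasions when it is emptied is at most the maximum over time of
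$$X_w=\gamma\cdot\#\{\text{lottery tokens of shape }w\text{ created}\}-\sum_{\text{vectors ever put in queue }w}\mu .$$
This is a martingale of total variance at most $2\gamma Z$, so $\mathbb E\max X_w\le3\sqrt{\gamma Z}$. There are at most $Z/\gamma$ lottery tokens. The total error is therefore
$$O\big(\beta Z+J\gamma Z+(1+1/\beta)^J\sqrt{\gamma Z}\big).$$

**(iv) $\mathcal G$ simulates $\mathcal H$.** With probability $\delta$, secretly reserve each arriving level-1 item for a uniformly random direction.

When asked to fire a reserved item, report failure. When asked to fire any other item in direction $j$, use its maximizing action with probability $m_j/((1-\delta)M_j)$, taken as $0$ if $M_j=0$. The overall success probability is exactly $m_j$. To make a free move in direction $j$, use the items reserved for $j$ until one succeeds.

At error $\delta N$, we may assume that every success lands exactly according to $\nu$. The simulation is then exact unless a reserve runs out.

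Sample each item's success indicators on arrival. The item is both reserved for $j$ and successful with conditional probability $a\ge\delta m_j/J$. If $Y$ counts such items, then $\exp(\frac12\sum a-Y)$ is a supermartingale. So the probability that $j$ becomes free while $Y\le N$ is at most $\exp(N-\delta K/(4J))$. The total error is at most $\delta N+J\exp(N-\delta K/(4J))$.

**Conclusion.** Choosing $\delta,K,\beta,\gamma$ in order makes all four errors as small as desired. By (i) and (ii), the value of $\mathcal G'$ is nearly as large as that of $\mathcal G$. By (iii) and (iv), any policy for $\mathcal G'$ converts efficiently to a nearly as good policy for $\mathcal G$.

The new menus are linear images of the old ones. The new coefficients have $O(\log n)$ bits, up to a factor depending on the parameters. The new initial distribution is computed by processing the initial arrivals one at a time.

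After $D$ rounds, each with error $\varepsilon/D$, no items remain. We solve the remaining machine by backward induction. ∎

## 4. Bounded visits: proof of Theorem 4

By [GM08], one can compute in polynomial time a number $\Gamma$ with
$$\mathrm{OPT}(C)\le\Gamma\le4\,\mathrm{OPT}_1(C).$$
Scale the rewards so that $\Gamma=1$. The next lemma reduces multiplicative approximation to additive approximation.

**Lemma 6.** Let $L>1$ and $1\le D\le\infty$.

(a) Some $D$-visit policy with budget $C$ earns at least $\mathrm{OPT}_D-4/L$ and has the following property. Before every play, all current rewards and the conditional expected final reward are below $L$.

(b) One can construct an instance $I'$ with rewards in $[0,L^2]$ and $\mathrm{OPT}_D(I')\ge\mathrm{OPT}_D-5/L$. Path costs do not increase. Every policy for $I'$ converts to one for the original instance with no less reward, no more cost and no more visits.

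**Proof.** (a) Take an optimal deterministic $D$-visit policy. At any time, let $w_i$ be the conditional expected reward it will collect from arm $i$, and let $W=\sum_iw_i$. By the martingale property, $w_i$ is at most the current reward of arm $i$. By optimality, every current reward is at most $W$.

Stop when $W$ first reaches $L$, and select the best arm. The conditional loss is at most
$$W-\max_iw_i\le L^{-1}\sum_{i\ne j}w_iw_j .$$

For a set $A$ of arms, consider the problem with budget $C$ restricted to $A$. Let $V_A$ be its optimal continuation value after the plays made so far on $A$. The other arms can be faked, and deleting their plays creates no new setups. Hence $\sum_{i\in A}w_i\le V_A$.

Each play changes only one of $V_A$ and $V_{A^c}$, and it is a feasible play in that restricted problem. So $V_AV_{A^c}$ is a supermartingale, initially at most $1$. Averaging over a uniformly random $A$ gives $\mathbb E\sum_{i\ne j}w_iw_j\le4$ at any stopping time. This proves (a).

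(b) Make all states with reward at least $L$ terminal. For nonterminal $u$, let
$$x_u=\mathbb E\big[r_{u'}\mathbf 1[r_{u'}\ge L^2]\big]<L,$$
where $u'$ is the next state. Replace the transitions to rewards at least $L^2$ by one transition, of probability $x_u/L^2$, to a terminal *alarm* state of reward $L^2$. Scale the other probabilities down proportionally. Recompute the nonterminal rewards as expectations; by induction they do not increase.

A play of $I'$ can be implemented by a real play. Raise the alarm if the real reward is at least $L^2$. Otherwise raise a false alarm with a suitable probability, which is at most $x_u/L^2$. Stop at any alarm. In both instances, a play earns $x_u$ in expectation from its rewards of at least $L^2$. This gives the conversion.

Conversely, run the policy from (a) in $I'$, and regard its selected arm as played to the end for free. At each play, a false alarm forfeits at most $(x_u/L^2)L$ in expectation. Since $\mathbb E\sum x_u\le1$, the total loss is at most $1/L$. ∎

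**Proof of Theorem 4.** By Lemma 6(b), it suffices to achieve additive error $O(\varepsilon)$ for rewards in $[0,1]$.

Measure cost in units of $\varepsilon^3C$. Round the cost of each play, including any setup, to an adjacent integer, independently and without bias. We build a pool game as follows.

* The machine is a counter of rounded cost, with two further final states, *win* and *lose*. Only *win* pays $1$; all other states pay $0$.
* If the counter exceeds $(1+\varepsilon/2)\varepsilon^{-3}$, the machine goes to *lose*.
* An item records an arm's state and its remaining number of visits. Its level is that number plus one.
* An action either makes one visit, using a randomized stopping rule and paying the setup, or selects the arm. Selecting in state $u$ wins with probability $r_u$ and loses otherwise.

The outcome law of a visit is linear in its occupation measure on pairs (arm state, counter). So the menus are described by the usual flow linear programs, and Theorem 5 applies.

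Each rounding has variance at most the smaller of $1$ and the cost rounded. By Chebyshev's inequality, a policy with budget $C$ overflows the counter with probability $O(\varepsilon)$. So the game has value at least $\mathrm{OPT}_D(C)-O(\varepsilon)$.

To implement a policy for the game, quit before any play that would take the true cost above $(1+\varepsilon)C$. Quitting matters only if that play would not overflow the counter. In that case the rounding error is at least $\varepsilon^{-2}/2$. Its variance is $O(\varepsilon^{-3})$, so this has probability $O(\varepsilon)$. ∎

## 5. Priced experiments: proof of Theorem 3

**Proposition 7.** For rewards in $[0,1]$ and $0<\eta<1$, some policy with at most $\eta^{-5}+2$ visits per arm comes within $5\eta$ of the Lagrangean optimum.

**Proof.** Let $\pi$ be optimal. Its profit is nonnegative, so its expected cost is at most $1$.

We use single-arm problems with an outside option, as in Whittle [W80]. Define
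$$g_u(y)=\max_\tau\mathbb E\big[(r_\tau-y)^+-\text{cost}\big],$$
over stopping rules from state $u$, charging the setup only for a play at the root. Fix an optimal Markov rule, the *$y$-rule*. It *accepts* if it stops with reward above $y$. Its acceptance probability from $u$ is at least $g_u(y)$.

Let $G(y)$ be the sum of $g_u(y)$ over all roots. This function is continuous and $G(1)=0$. Let $y\ge0$ be smallest with $G(y)\le\eta^{-2}$, and put $z=y+\eta$.

**A fallback.** Reserve each arm independently with probability $\eta$. The fallback runs the $y$-rules of the reserved arms in turn, and selects the first arm that accepts.

Given the reserved set, its expected profit is at least $y\Pr[\text{some arm accepts}]$. If $y>0$, then $G(y)=\eta^{-2}$. So, averaged over the reserved set, no arm accepts with probability at most $e^{-1/\eta}\le\eta$. Valuing the fallback at $z$ therefore overestimates our total expected profit by at most $2\eta$.

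**A clock for each arm.** Along an arm's trajectory, let $p_t$ be the conditional probability that its $z$-rule accepts. This is a martingale, equal to $0$ or $1$ once that rule has stopped. At a root we have $g(y)\ge g(z)+\eta p_0$. Hence
$$\sum_{\text{arms}}p_0\le\eta^{-3}. \tag{3}$$

A play at time $t$ in state $u$ advances the arm's clock $A$ by $c_u/p_t$. *Retire* the arm when first $p_t=0$ or $A_t>1/\eta$. Until then, $p_tA_t$ minus the accumulated play cost is a martingale.

At the retirement state $u$ we have $g_u(z)\le p_t$. Indeed, either the $z$-rule has reached $u$, or it has already accepted and $p_t=1$.

Change the accounting of $\pi$ by ignoring costs after retirement and paying $z$ when a retired arm is selected. This lowers its expected profit by at most
$$\sum_{\text{arms}}\mathbb E\big[g_u(z);\text{ retired}\big]\le\sum_{\text{arms}}\mathbb E\big[p_t;\text{ retired}\big]\le\eta\sum_{\text{arms}}\mathbb E[p_tA_t]\le\eta .$$
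Here $t$ is the retirement time or the arm's final time, whichever comes first.

**The new policy.** Simulate $\pi$, faking reserved arms and all plays after retirement. When $\pi$ needs a new real outcome, make that play. Then prefetch further plays of the same arm, stopping at retirement or just before their total clock advance would exceed $\eta^4$.

If $\pi$ selects an arm that is reserved, or retired in the simulated run, use the fallback. Otherwise select the same arm. By the martingale property, prefetching does not change its expected reward.

The clock readings after the first plays of consecutive batches differ by more than $\eta^4$. This gives the bound on visits. Each setup we pay corresponds to a distinct setup paid by $\pi$ before retirement.

Condition on the final history of $\pi$. The unused prefetched plays of an arm advance its clock by at most $\eta^4$. By the martingale identity above, their expected cost is at most $\eta^4p_t$, where $t$ is the arm's final simulated time. By (3) and optional stopping, the total expected waste is at most $\eta$.

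Finally, the selected arm is reserved with probability $\eta$. The losses sum to at most $5\eta$. ∎

**Proof of Theorem 3.** Use the pool game of Section 4 with cost unit $1$ and payoff $\mathbf 1[\text{win}]-\text{counter}$, keeping the counter in the final states. Forbid plays that could take the counter above $\lceil1/\varepsilon\rceil+1$.

An optimal $D$-visit policy has expected cost at most $1$, so this restriction affects it with probability at most $\varepsilon$. Since the rounding is unbiased, a policy's expected profit is at least its expected game payoff. Rescale the payoffs to $[0,1]$, and apply Theorem 5 with $D$ from Proposition 7. ∎

## 6. Exact budgets: proof of Theorem 2

By Theorem 4, it suffices to find $D$ and $\eta>0$, depending only on $\varepsilon$, such that
$$\mathrm{OPT}_D\big((1-\eta)C\big)\ge(1-O(\varepsilon))\,\mathrm{OPT}(C). \tag{4}$$

### 6.1 Short arms: case (a)

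By Lemma 6(b), it suffices to take rewards in $[0,1]$ and $C=1$, and to prove
$$\mathrm{OPT}_D(1-\eta)\ge\mathrm{OPT}(1)-O(\eta)$$
for each small $\eta=1/K$. Put $\beta=\eta^2$ and $D=5\eta^{-4}$. We take $\gamma$ sufficiently small in terms of $\eta$, and then $\delta$ sufficiently small in terms of $\gamma$.

The use of blocks and Poisson approximation follows [BGK11, LY13]. Step 4 handles arms that are paused and resumed.

**Step 1: an auxiliary problem.** Round terminal rewards down to multiples of $\eta$. The *level* $\ell$ is the best reward of a finished arm, initially $0$. A state is *promising* if finishing its arm would beat $\ell$ with probability more than $\gamma$. In the auxiliary problem, promising arms are finished at once for free, and the payoff is the final level.

Its value is at least $\mathrm{OPT}-\eta-\gamma$. To see this, simulate the optimal policy. The selected arm is either finished or not promising.

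First finish promising arms one at a time until none remains. Each raises the level with probability more than $\gamma$, so at most $K/\gamma$ are finished in expectation. Condition on the result.

A *step* is now a play, followed by finishing the arm if it has become promising. A *record* is a final reward $k>\ell$. Let $a(k)$ be the probability that a given step yields record $k$. The *weight* of the step is its cost plus $\sum_ka(k)$, which is at most $\delta+\gamma$.

Let $V(S,\ell)$ be the optimal value, where $S$ lists the unfinished arms' states and the remaining budget. Deleting one arm lowers $V$ by at most $\gamma$, because the arm can be faked and yields a record with probability at most $\gamma$.

**Step 2: one block.** From $(S_0,\ell)$, follow the optimal decisions for level $\ell$. Ignore records, so that the level stays at $\ell$. End the block when its weight reaches $\beta$ or the policy stops. Its weight is at most $2\beta$.

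Let $S$ be the final configuration, and let $S^+$ be $S$ with the block's cost refunded. Put $A_k=\sum_ta_t(k)$ and $A=\sum_kA_k$. We claim that
$$V(S_0,\ell)\le\mathbb E\Big[(1-A)V(S,\ell)+\sum_kA_kV(S^+,k)+5\beta A\Big]. \tag{5}$$

Let $S_t^-$ be $S_t$ with step $t$ paid for and its arm deleted. Bellman's equation gives
$$V(S_t,\ell)=\mathbb E_tV(S_{t+1},\ell)+\sum_ka_t(k)\big[V(S_t^-,k)-V(S_t^-,\ell)\big]. \tag{6}$$
Summing (6) from $t+1$ onwards and deleting one arm yields
$$V(S_t^-,\ell)\ge\mathbb E_tV(S,\ell)-2\beta-\gamma.$$
We also have
$$V(S_t^-,k)\le\mathbb E_tV(S^+,k)+2\beta.$$
Indeed, from $(S^+,k)$ we can simulate the optimal policy for $(S_t^-,k)$, treating the rest of the block as prefetched. This fails only if the rest of the block produces a record, which has probability at most $2\beta$.

Substituting both bounds into (6) and summing over $t$ proves (5).

**Step 3: a tree of blocks.** Build a tree with $D$ layers of blocks. A node of level $\ell$ has a child of level $\ell$, started from $S$, and a child of each level $k>\ell$, started from $S^+$. Different children use independent randomness.

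Let $Y\in[0,1]^d$ list the cost and the numbers $A_k$ at every node. The dimension $d$ is bounded in terms of $\eta$. Along each path at most $K$ blocks are refunded, so the total cost is at most $1+2\beta K$.

Consider the walk that moves to child $k$ with probability $A_k$, and otherwise keeps its level. Let $F(Y)$ be its expected final level.

The walk changes level at most $K$ times, so the expected sum of $A$ along it is at most $K$. Its expected total weight is therefore at most $3K$. Until the policy stops for good, all but at most $K+1$ blocks have weight at least $\beta$. The expected number of blocks before this final stop is thus at most $5K/\beta=\eta D$. Iterating (5) and applying Markov's inequality gives
$$V(S_0,\ell)\le\mathbb EF(Y)+5\beta K+\eta=\mathbb EF(Y)+O(\eta). \tag{7}$$

**Step 4: decoupling the arms.** A *local plan* runs one arm on the same tree. At each node it makes steps at that node's level, until a stopping rule that sees only this arm tells it to stop. It then passes copies of the arm to the children. Plans may be chosen at random.

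Let $Y_i$ list the costs and record probabilities accumulated by arm $i$. Let $\mathcal K$ be the set of vectors $\sum_i\mathbb EY_i$ attainable by local plans. This is a polytope in the nonnegative orthant. Let $h(y)=\max_{x\in\mathcal K}y\cdot x$.

*Claim.* With probability at least $1-\eta$, the $\ell_1$-distance from $Y$ to $\mathcal K$ is at most $\beta$.

*Proof.* Put $\zeta=\beta/(3d)$, and choose $\kappa$ with $(2/\zeta+1)^de^{-\kappa\zeta}\le\eta$. Fix $y\in[-1,1]^d$ and put $y'=y-\zeta\mathbf 1$. Then
$$\mathbb Ee^{\kappa y'\cdot Y}\le\prod_i\max_{\text{local plans}}\mathbb Ee^{\kappa y'\cdot Y_i}. \tag{8}$$

To prove (8), let $\Phi(v,u)$ be the single-arm maximum starting at node $v$ in state $u$. It is at least the product of $\Phi(v',u)$ over the children $v'$ of $v$. It is also at least the value of making one more step. A step of the joint process changes just one arm, and different children are conditionally independent. So backward induction bounds the joint continuation value by $\prod_i\Phi(v,u_i)$.

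Now fix a local plan, put $Z=\|Y_i\|_1$, and expose the tree in a fixed order, parents first. No paused state is promising. Hence the conditional expected remaining weight, including the step about to be made, is always at most $g=d(\gamma+\delta)$.

Write $z_t$ for the step weights. The inequality $Z^j\le j\sum_tz_t(\sum_{s\ge t}z_s)^{j-1}$, applied conditionally and inductively, gives
$$\mathbb EZ^j\le j!\,g^{j-1}\,\mathbb EZ.$$
Take $\gamma$ and $\delta$ small enough that $8\kappa g\le\zeta$. Expanding the exponential gives
$$\mathbb Ee^{\kappa y'\cdot Y_i}\le1+\kappa y'\cdot\mathbb EY_i+8\kappa^2g\,\mathbb EZ\le e^{\kappa y\cdot\mathbb EY_i}.$$
So (8) is at most $e^{\kappa h(y)}$. By Markov's inequality, $y\cdot Y\le h(y)+2\zeta d$ except with probability $e^{-\kappa\zeta}$.

Take a union bound over the $\zeta$-grid in $[-1,1]^d$. Rounding any $y$ down to this grid does not increase $h(y)$, and changes $y\cdot Y$ by at most $\zeta d$. Thus, with probability at least $1-\eta$,
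$$\operatorname{dist}_1(Y,\mathcal K)=\max_{\|y\|_\infty\le1}\big(y\cdot Y-h(y)\big)\le3\zeta d=\beta .$$
This proves the claim.

**Step 5: the policy.** By the claim, there are a realization $Y$ with $F(Y)\ge\mathbb EF-\eta$ and local plans whose total mean $\bar Y$ satisfies $\|\bar Y-Y\|_1\le\beta$.

At the current node, run every arm by its plan, one arm after another. Then move to the child given by the best reward found so far. This policy visits each arm at most $D$ times.

For the analysis, run each plan on the whole tree, and mark $(v,k)$ for each record $k$ found at node $v$. Each arm makes at most $g$ marks in expectation, and at most $g$ further marks in expectation after any given mark. The arms are independent. Coupling arm by arm, the mark counts are within total variation $O(gd)$ of independent Poisson variables with means $\bar A_k(v)$, the corresponding entries of $\bar Y$.

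With Poisson counts, the transition law at a node differs from that of the walk in Step 3 by at most $\bar A^2+\sum_k|\bar A_k-A_k|$. We have $\bar A\le3\beta$, and the expected sum of $A$ along the walk is at most $K$. So our expected reward is at least
$$F(Y)-O(\beta K+gd)=F(Y)-O(\eta).$$

On each path, the paid cost is a sum of independent terms, each at most $\delta$, with total mean at most $1+O(\eta)$. For small $\delta$, Chebyshev's inequality shows that all paths cost at most $1+O(\eta)$, except with probability $\eta$.

We must also pay for the free finishings. Each one in the tree makes a mark with probability more than $\gamma$. Including the initial ones, their expected cost is $O(\delta(d+K)/\gamma)$. For small $\delta$, this cost exceeds $\eta$ with probability at most $\eta$.

Finally, fake each arm independently with probability $c\eta$, for a large enough absolute constant $c$. The selected arm is fake with probability $O(\eta)$. By Chebyshev's inequality again, the real cost is at most $1-\eta$ except with probability $O(\eta)$. Stop if that budget would be exceeded. Together with (7), this proves case (a). ∎

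### 6.2 Exchangeable arms: case (b)

We show that the arms can be made short. Guha [G26] uses a depth truncation for the LP relaxation; here we need one for the adaptive optimum.

Let $\delta$ be as in case (a), and put $s=\lfloor\delta T/2\rfloor$. Run the optimal policy, faking every play after an arm's first $2s$ plays.

At most $T/s$ arms receive $s$ plays. Let $R_j$ be the posterior mean of the $j$-th such arm at that moment, or $0$ if there is no such arm. We could stop and select that arm, so $\mathbb ER_j\le\mathrm{OPT}$.

Let $\theta$ be this arm's hidden mean, and let $\bar X$ average its next $s$ observations, sampled in advance. An observation in $[0,1]$ has variance at most $\theta$. Hence
$$\mathbb E\big[|\theta-\bar X|\ \big|\ \text{past}\big]\le\sqrt{R_j/s}.$$
By Jensen's inequality, the same bound holds for $|r-\bar X|$, where $r$ is the posterior mean after $2s$ plays.

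Summing $\mathbb E|\theta-r|$ over these arms bounds the loss from truncation by
$$\frac{2T}s\sqrt{\frac{\mathrm{OPT}}s}=O\Big(\frac{\delta^{-3/2}}{\sqrt{T\cdot\mathrm{OPT}}}\Big)\cdot\mathrm{OPT}.$$
For large $B$ this is at most $\varepsilon\,\mathrm{OPT}$. Case (a) applies to the truncated arms and gives (4). ∎

### 6.3 Bernoulli arms: case (c)

By case (b), assume $T\cdot\mathrm{OPT}<B$. If $T$ is at most a constant $T_0(\varepsilon)$, apply Theorem 4 with $D=T_0$ and slack below $1/T_0$. Costs are integers, so the budget is respected. Assume from now on that $T>T_0$.

Take the policy from Lemma 6(a) with $L=1/\varepsilon$. In unscaled units, before each play all posterior means and the conditional expected reward are below $L\Gamma\le4L\cdot\mathrm{OPT}$. So the expected number of observed successes is at most $4LB$.

Stop the policy if it requests a play after $K=\lceil4L^2B/\varepsilon\rceil$ successes. By Markov's inequality, this loses at most $\varepsilon\Gamma$. Call the resulting policy $\pi$.

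Put $\eta=\varepsilon/K$ and $b=\lfloor\eta T/K\rfloor$. Simulate $\pi$ in rounds. Whenever it needs an outcome not yet drawn, list the next $b$ plays it would make if all were failures, or fewer if it would stop. Draw the missing outcomes on this list, one arm after another.

Either $\pi$ makes all the listed plays or it first sees a success. So there are at most $K+T/b+1$ rounds, a number bounded in terms of $\varepsilon$. Each round visits each arm at most once. The total number of draws is at most $T+Kb\le(1+\eta)T$.

Now omit each draw independently with probability $4\eta$, and report a failure in its place. Stop if the number of real plays would exceed $(1-\eta)T$.

Condition on all hidden means and all outcome sequences. Except with probability $4\eta K+O(1/(\eta T))=O(\varepsilon)$, no success seen by $\pi$ is omitted and the budget suffices. In that event we select the same arm as $\pi$. Since a policy's value equals the expected hidden mean of its selected arm, (4) follows. ∎

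## 7. Limitations and open problems

The functions $f$ are towers of exponentials, and the hardness gap is tiny. The results classify these problems but do not give practical algorithms.

Three questions remain open:

1. What is the optimal approximation ratio for general arms under an exact budget?
2. With budget $(1+\varepsilon)C$, does a bounded number of visits suffice for arbitrary arms? Theorem 4 would then apply against the unrestricted optimum.
3. Can the additive guarantee of Theorem 3 be made multiplicative?
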